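\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,enumerate,bm}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb N}\newcommand{\bS}{\mathbb S}
\newcommand{\bP}{\mathbb P}\newcommand{\bE}{\mathbb E}
\newcommand{\cF}{\mathcal F}\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}\newcommand{\bbF}{\bm{\mathcal F}}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}
\newcommand{\bi}{\mathbf i}\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}\newcommand{\eps}{\varepsilon}
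\DeclareMathOperator{\erase}{\mathtt{erase}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dens}{dens}

\begin{document}

\title[Erased-Array Processes]{Erased-Array Processes:\\ Product-Type Filtrations, Classification and Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider random graphs, hypergraphs and arrays that lose one uniformly chosen node at each step, and we classify the backward filtrations of all ergodic processes of this kind. Such a filtration is of product-type if and only if the underlying exchangeable array is random-free. This extends Gerstenberg's theorem on erased-word processes and answers his question on erased-graph processes in the negative. More generally, two filtrations are isomorphic if and only if the actions of the infinite symmetric group on certain explicit factors, the cores, are isomorphic. For example, the Erd\H os--R\'enyi processes with parameters $p$ and $p'$ generate isomorphic filtrations only if $p'\in\{p,1-p\}$.
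\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a Borel space and $V$ a set of \emph{nodes}. Write $V^{(r)}$ for the set of $r$-tuples of distinct nodes. An \emph{array} on $V$ is a family $x=(x_\bi)$ of elements of $A$ indexed by $\bigcup_{r\ge1}V^{(r)}$. An injection $\sigma:V'\to V$ yields an array $x[\sigma]$ on $V'$ with entries $x[\sigma]_\bi=x_{\sigma\bi}$. We regard a tuple $\bi\in V^{(r)}$ as an injection from $[r]=\{1,\dots,r\}$ to $V$, so that $x[\bi]$ is an array on $[r]$. For an array $x$ on $[n]$ put
\[
\erase(x,i):=x[1,\dots,i-1,i+1,\dots,n].
\]

\begin{definition}\label{def:eap}
An \emph{erased-array process} (EAP) is a process $(G_n,\eta_n)_{n\ge1}$ with the following properties for all $n$:
\begin{enumerate}[(i)]
\item $G_n$ is a random array on $[n]$,
\item $\eta_n$ is uniform on $[n]$ and independent of $\cF_n:=\sigma(G_k,\eta_{k+1}:k\ge n)$,
\item $G_n=\erase(G_{n+1},\eta_{n+1})$ almost surely.
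\end{enumerate}
We call $\bbF=(\cF_n)_{n\ge1}$ its \emph{filtration}. The process is \emph{ergodic} if $\bigcap_n\cF_n$ is trivial.
\end{definition}

If only the entries with $r=1$ are used, these are the general erased-word processes of Gerstenberg \cite{ger}. Symmetric $\{0,1\}$-valued entries with $r=2$ give his erased-graph processes (EGPs). Extending a result of Laurent \cite{laurent}, he proved that ergodic erased-word processes generate filtrations of product-type \cite[Theorem 3]{ger}, and he asked whether the same is true for ergodic EGPs \cite[Question 1]{ger}. We treat three problems.

\noindent\textbf{1. Product-type filtrations.} Which EAPs generate a filtration of product-type? Theorem~\ref{thm:1} gives a necessary and sufficient condition. It always holds for words and fails for the Erd\H os--R\'enyi graph.

\noindent\textbf{2. Classification.} When are the filtrations of two ergodic EAPs isomorphic? Theorem~\ref{thm:2} gives a complete invariant. There is no restriction on the alphabet, the arity or the entropy.

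\noindent\textbf{3. Rigidity.} How much of the array does the filtration remember? The filtration has no nodes in its definition as an abstract object. Theorem~\ref{thm:3} shows that it nevertheless determines all nodes that take part in randomness of order two or higher.

Section~2 states the results and compares them with earlier work. Section~3 collects what we need on exchangeable arrays. Theorem~\ref{thm:3} is proved in Section~4, and Theorems~\ref{thm:1} and~\ref{thm:2} in Section~5. A lemma on unitary representations is proved in the appendix.

\subsection{Notations}
For $B\subseteq\bN$ let $\bS(B)$ be the group of finitely supported permutations of $\bN$ with support in $B$. Put $\bS_n=\bS([n])$ and $\bS_\infty=\bS(\bN)$. The restriction of an array $x$ to $[n]$ is $x|_n$. We write $u_V$ for the uniform law on a finite set $V$, and $\|\mu-\nu\|=\sup_B|\mu(B)-\nu(B)|$. All $\sigma$-fields are taken modulo null sets.

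Two filtrations are \emph{isomorphic} if some isomorphism of measure algebras $\cF_1\to\cF_1'$ maps $\cF_n$ onto $\cF_n'$ for all $n$. A filtration is of \emph{product-type} if $\cF_n=\sigma(\vartheta_k:k>n)$ for all $n$, with independent random variables $\vartheta_k$. For the filtrations considered here this is the same as standardness in the sense of Vershik, see \cite{es,vershik}.

We view $A$ as a subset of $[0,1]$. For arrays $x,y$ on $[n]$ and $r\le n$ put
\[
d(x,y):=\max_\bi|x_\bi-y_\bi|,\qquad
\bar d_r(x,y):=\frac1{|[n]^{(r)}|}\sum_{\bi\in[n]^{(r)}}d(x[\bi],y[\bi]).
\]
We use McDiarmid's inequality \cite{mcd}: if $f$ is a function of independent variables that changes by at most $c_J$ when the $J$-th variable is changed, then $\bP(|f-\bE f|>t)\le2\exp(-2t^2/\sum_Jc_J^2)$.

\section{Main Results}

We first pass to exchangeable objects, as is done for words in \cite[Section 3]{ger}. Let $L$ be the linear order on $\bN$ in which each $n$ has rank $\eta_n$ within $[n]$, and let $S_n\in\bS_n$ list $[n]$ in $L$-increasing order. By (iii) there is a unique array $X$ on $\bN$ with $X[S_n]=G_n$ for all $n$. By (ii), $S_n$ is uniform and independent of $\cF_n$, so the pair $(X,L)$ is exchangeable.

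We realize the process on the space $\Omega$ of such pairs, on which $g\in\bS_\infty$ acts by renaming node $i$ as $g(i)$. For $g\in\bS_n$ we have $S_n(g\omega)=gS_n(\omega)$, so the action is free. The events of $\cF_n$ are $\bS_n$-invariant and $\cF_1=\cF_n\vee\sigma(S_n)$. Hence
\[
\cF_n\text{ is the $\sigma$-field of $\bS_n$-invariant events.}
\]
In particular, the EAP is ergodic if and only if the action is.

\subsection{Product-Type Filtrations (Theorem 1)}
A filtration of product-type has a trivial intersection, so only ergodic processes are of interest. We call $X$ \emph{random-free} if it has the law of $(f_r(\xi_{i_1},\dots,\xi_{i_r}))_{r\ge1,\,\bi\in\bN^{(r)}}$ for some measurable functions $f_r$ and iid variables $\xi_i$.

\begin{theorem}\label{thm:1}
The filtration of an ergodic EAP is of product-type if and only if $X$ is random-free.
\end{theorem}

For words, $X$ is an iid sequence by de~Finetti's theorem, and we recover \cite[Theorem 3]{ger}. For an ergodic EGP, $X$ is the random graph of a \emph{graphon}, that is, of a symmetric measurable function $W:[0,1]^2\to[0,1]$. Given iid uniform labels $\xi_i$, the edges $\{i,j\}$ are present independently with probabilities $W(\xi_i,\xi_j)$. By Lemma~\ref{lem:noisy} below, this graph is random-free exactly when $W\in\{0,1\}$ almost everywhere, which is the usual meaning of the term \cite{janson}.

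\begin{corollary}
An ergodic EGP generates a filtration of product-type if and only if its graphon is $\{0,1\}$-valued almost everywhere. In particular, \cite[Question 1]{ger} has a negative answer.
\end{corollary}

The sufficiency of this condition is remarked in \cite[Section 2.4]{ger}. Product-type filtrations were also obtained for erased-interval processes in \cite{ger2}.

\subsection{Classification (Theorem 2)}
Let the EAP be ergodic. For nodes $i\ne j$ let $D_{r,n}(i,j)$ be the average of $d(X[i,\bk],X[j,\bk])$ over $\bk\in([n]\setminus\{i,j\})^{(r-1)}$. Put
\[
D(i,j):=\sum_{r\ge1}2^{-r}\lim_{n\to\infty}D_{r,n}(i,j),\qquad D(i,i):=0.
\]
The limits exist by Lemma~\ref{lem:noisy}. This is a version for arrays of the neighbourhood distance of Lov\'asz and Szegedy \cite{ls}. For finite $I\subset\bN$ let $\cX_I$ be the $\sigma$-field of $\bS(\bN\setminus I)$-invariant events.

\begin{definition}
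A node $i$ is \emph{noisy} if $\inf_{j\ne i}D(i,j)>0$, and \emph{quiet} otherwise. Let $R$ be the set of noisy nodes. The \emph{core} $\cC$ is the $\sigma$-field generated by all events $B\in\cX_I$ with $B\subseteq\{I\subseteq R\}$, where $I$ runs through the finite subsets of $\bN$. Two cores are \emph{isomorphic} if there is an isomorphism of measure algebras $\cC\to\cC'$ that commutes with the actions of $\bS_\infty$ and maps $\{1\in R\}$ to $\{1\in R'\}$.
\end{definition}

The core thus contains everything that the pair $(X,L)$ says about finite sets of noisy nodes. We will see that $R$ does not depend on the embedding of $A$ in $[0,1]$, and that $R=\emptyset$ if and only if $X$ is random-free. In the random graph of a graphon $W$, node $i$ is noisy if and only if $\xi_i$ lies in
\[
N_W:=\Big\{s:\int_0^1W^\circ(s,t)\,dt>0\Big\},\qquad\text{where }W^\circ:=\min(W,1-W).
\]

\begin{theorem}\label{thm:2}
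Two ergodic EAPs, possibly over different alphabets, generate isomorphic filtrations if and only if their cores are isomorphic.
\end{theorem}

If all nodes are noisy, then $\cC=\cF_1$. This gives the following statement.

\begin{corollary}
Consider two ergodic EAPs, of which at least one has no quiet nodes. Their filtrations are isomorphic if and only if the two actions of $\bS_\infty$ are conjugate.
\end{corollary}

For graphs the invariant can be made explicit. Let $\bbF^W$ be the filtration of the EGP in which $X$ is the random graph of $W$ and $L$ orders the nodes by their labels $\xi_i$. For constant $W=p$ this is the Erd\H os--R\'enyi process.

\begin{corollary}\label{cor:graphon}
$\bbF^W$ and $\bbF^{W'}$ are isomorphic if and only if there is a measure-preserving bijection $\varphi$ of $[0,1]$, modulo null sets, with
\[
W^\circ(s,t)=W'^\circ(\varphi(s),\varphi(t))\quad\text{for almost all }(s,t).
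\]
In particular, the Erd\H os--R\'enyi filtrations with $p\in[0,1/2]$ are pairwise non-isomorphic.
\end{corollary}

\begin{proof}
The label $\xi_i$ is the limiting relative rank of $i$ in $L$. Formula \eqref{eq:XI} below therefore gives $\cX_I=\sigma(\xi_i,X_{ij}:i,j\in I)$. Let $X^\circ_{ij}:=|X_{ij}-1(W(\xi_i,\xi_j)>1/2)|$. Given the labels, these variables are independent Bernoulli with parameters $W^\circ(\xi_i,\xi_j)$, and they vanish unless $i,j\in R$. The core is generated by $R$, $(\xi_i)_{i\in R}$ and $X^\circ$. So a map $\varphi$ as in the statement induces an isomorphism of cores.

Conversely, an isomorphism of cores preserves the traces of $\cX_I$ on $\{I\subseteq R\}$. For $I=\{1\}$ it is induced by a measure-preserving bijection $\varphi:N_W\to N_{W'}$, and by equivariance the same $\varphi$ serves for $I=\{2\}$. Given $(\xi_1,\xi_2)$, the atoms of $\cX_{\{1,2\}}$ have weights $W(\xi_1,\xi_2)$ and $1-W(\xi_1,\xi_2)$. Hence the required identity holds on $N_W^2$. Extend $\varphi$ by any measure-preserving bijection between the complements. Both sides then vanish almost everywhere off $N_W^2$.
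\end{proof}

\begin{remark}
The order $L$ matters. The graphons $W(s,t)=st/2$ and $W'(s,t)=W(2s\bmod1,\,2t\bmod1)$ define the same random graph. But $s\mapsto\int W(s,t)\,dt$ is injective and its analogue for $W'$ is two-to-one, so $\bbF^W$ and $\bbF^{W'}$ are not isomorphic.
\end{remark}

\subsection{Rigidity (Theorem 3)}\label{sec:rig}
Suppose that two ergodic EAPs generate isomorphic filtrations. Isomorphisms of standard probability spaces are induced by point maps, so we may realize both processes on $\Omega$ with $\bbF=\bbF'$. Objects of the second process carry a prime, and we write its action as $g*\omega$. The invariant events of a finite group separate its orbits. After removing a null set, the two actions therefore have the same $\bS_n$-orbits for every $n$. Define the cocycle $c$ by
\[
g\omega=c(g,\omega)*\omega .
\]
Then $c(g,\omega)\in\bS_n$ if and only if $g\in\bS_n$. We call a random relation $M\subseteq\bN\times\bN$ \emph{invariant} if, almost surely and for all $g,i,j$,
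\[
(i,j)\in M(\omega)\iff\big(g(i),\,c(g,\omega)(j)\big)\in M(g\omega).
\]
This notion is symmetric in the two processes.

\begin{theorem}\label{thm:3}
If two ergodic EAPs generate the same filtration, then there is an almost surely unique random bijection $\pi:R\to R'$ whose graph is invariant. It satisfies
\[
\frac1N\sum_{n\le N}\bP(n\in R,\ \pi(n)\ne n)\longrightarrow0 .
\]
\end{theorem}

So the two processes have the same noisy nodes, and they erase most of them at the same time.

Filtrations that are not of product-type go back to Vershik. Continua of non-isomorphic examples have been distinguished by entropy invariants, in work of Vershik, Stepin, Heicklen, and Vershik and Gorbulsky; see \cite{vg,vershik} for accounts. Actions of $\bS_\infty$ on arrays are discussed in \cite[Section 5]{vershik2} in terms of a notion called eventual standardness, which we do not use. We know of no earlier negative answer to \cite[Question 1]{ger}, and of no earlier form of Theorems~\ref{thm:2} and~\ref{thm:3}.

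Several ideas in the proofs come from elsewhere. Lemma~\ref{lem:lift} uses the conditioning argument known from correlation rounding and from information-theoretic de~Finetti theorems \cite{rt,bh,bgk}. It plays the role that sampling theorems play for dense constraint satisfaction problems \cite{adkk}. Lemma~\ref{lem:asym} is a robust form of the asymmetry of random graphs \cite{er}. The plan of transporting a small random deformation from one structure to the other is borrowed from Popa's deformation/rigidity theory \cite{popa}. The construction in Section~\ref{sec:suff} changes the innovations block by block, as in the theory around Vershik's criterion \cite{es}.

\subsection{Outlook}
Our results concern ergodic processes and the full sequence $(\cF_n)$. The second restriction cannot be dropped: by Vershik's lacunary isomorphism theorem \cite{es,vershik}, some subsequence of each of these filtrations is of product-type. For split-word processes the corresponding threshold was found by Ceillier \cite{ceillier}.

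\begin{question}
For which sequences $n_1<n_2<\cdots$ is the subsequence $(\cF_{n_k})_{k\ge1}$ of an Erd\H os--R\'enyi filtration of product-type?
\end{question}

\section{Connection to Exchangeability}

\subsection{Noisy and Quiet Nodes}
We use Hoover's representation theorem, see \cite[Chapter 7]{kall}. In the ergodic case it reads as follows.

\begin{theorem*}[Hoover]
Let $X$ be an ergodic exchangeable array on $\bN$. On an extension of the probability space there are iid uniform variables $\zeta_J$, indexed by the nonempty finite sets $J\subset\bN$, and measurable functions $F_r$ such that almost surely $X[\bi]=F_r\big((\zeta_{\bi(J)})_{\emptyset\ne J\subseteq[r]}\big)$ for all $\bi\in\bN^{(r)}$.
\end{theorem*}

Write $\xi_i=\zeta_{\{i\}}$ and $\xi=(\xi_i)_{i\ge1}$. For bounded functions $f$ of $X$ we have
\begin{equation}\label{eq:XI}
\bE(f\mid\cX_I)=\bE(f\mid\zeta_J:J\subseteq I).
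\end{equation}
It suffices to check this when $f$ depends on finitely many entries. The averages of $f$ over $\bS([n]\setminus I)$ converge to the left side by reverse martingale convergence. They converge in $L^2$ to the right side, because two translates of $f$ that share no node outside $I$ are conditionally independent.

Group the variables as $X|_r=F_r(\xi_1,\alpha,\beta)$. Here $\alpha$ collects the $\zeta_J$ with $1\in J$ and $|J|\ge2$, and $\beta$ collects those with $1\notin J$. With an independent copy $\alpha'$ of $\alpha$, put
\[
\Delta_r(s,t):=\bE\,d\big(F_r(s,\alpha,\beta),F_r(t,\alpha',\beta)\big),\qquad \Delta:=\sum_{r\ge1}2^{-r}\Delta_r .
\]
The function $\Delta$ is symmetric and satisfies the triangle inequality, but it need not vanish on the diagonal. Let $Q:=\{s:\Delta(s,s)=0\}$. Thus $\xi_1\in Q$ means that resampling $\alpha$ almost surely does not change the array.

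\begin{lemma}\label{lem:noisy}
\begin{enumerate}[(i)]
\item For each $r$, $\max_{i\ne j\le n}|D_{r,n}(i,j)-\Delta_r(\xi_i,\xi_j)|\to0$ almost surely. In particular, $D(i,j)=\Delta(\xi_i,\xi_j)$ for $i\ne j$.
\item For each $\eps>0$ there is a countable measurable partition of $Q$ into cells such that $\Delta(s,t)\le\eps$ whenever $s,t$ lie in the same cell.
\item Almost surely, $i$ is quiet if and only if $\xi_i\in Q$.
\item $X$ is random-free if and only if $R=\emptyset$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $\xi_i,\xi_j$, the mean of $D_{r,n}(i,j)$ is $\Delta_r(\xi_i,\xi_j)$. A variable $\zeta_J$ with $|J\setminus\{i,j\}|=b\ge1$ affects a fraction $O(n^{-b})$ of the terms, and there are $O(n^b)$ such variables. By McDiarmid's inequality, a deviation of fixed size has exponentially small probability. Now use a union bound and the Borel--Cantelli lemma.

(ii) For $t\in Q$ we may replace $\alpha'$ by $\alpha$ in the definition of $\Delta_r(s,t)$. So on $Q$ the function $\Delta$ is a weighted $L^1$-distance between the sequences $(F_r(s,\cdot,\cdot))_{r\ge1}$, and these lie in a separable space.

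(iii) We have $\Delta(\xi_i,\xi_j)\ge\Delta(\xi_i,\xi_i)/2$, so $i$ is noisy if $\xi_i\notin Q$. If $\xi_i\in Q$, then for each rational $\eps$ the cell of $\xi_i$ almost surely has positive measure and contains further labels. So $i$ is quiet.

(iv) A random-free array has a representation that does not use $\alpha$, so $R=\emptyset$ by (iii). Conversely, let $R=\emptyset$. By exchangeability, for each node $i$ the resampling of all $\zeta_J$ with $i\in J$ and $|J|\ge2$ leaves $X|_r$ unchanged. Doing this for $i=1,\dots,r$ in turn shows that $X|_r$ is a function of $\xi_1,\dots,\xi_r$.
\end{proof}

By (iii), the set $R$ does not depend on the embedding of $A$. For $X_{ij}=1(\zeta_{\{i,j\}}\le W(\xi_i,\xi_j))$ we get $Q=[0,1]\setminus N_W$, as claimed in Section~2.

From now on we \emph{include the order in the array}: the entry at $(i,j)$ also records whether $iLj$, and the enlarged alphabet is again embedded in $[0,1]$. This does not change $R$. Indeed, $L$ is determined by the limiting relative ranks of the nodes \cite[Section 3.2]{ger}, and by \eqref{eq:XI} the limiting rank of $i$ is a function of $\xi_i$. So resampling $\alpha$ never changes $L$. With this convention $\cF_1=\sigma(X)$ and $g\omega=\omega[g^{-1}]$.

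\subsection{Moving Nodes}
The first lemma says that nodes can be replaced by nearby nodes at a small cost. The second says that noisy nodes cannot be replaced.

\begin{lemma}\label{lem:move}
Let $\sigma_n:[n]\to[3n]$ be random injections with $\frac1n\sum_{i\le n}D(i,\sigma_ni)\to0$ in probability. Then $\bE\,\bar d_r(X|_n,X[\sigma_n])\to0$ for every $r$.
\end{lemma}

\begin{proof}
Discard the $O(n^{r-1})$ tuples $\bi\in[n]^{(r)}$ with $\sigma_ni_a=i_b$ for some $a\ne b$. For the other tuples, pass from $\bi$ to $\sigma_n\bi$ one coordinate at a time. The cost of step $a$ is zero if $\sigma_ni_a=i_a$. Otherwise it is one of the terms averaged in $D_{r,3n}(i_a,\sigma_ni_a)$, and for fixed $a$ and $i_a$ different tuples give different terms. Hence
\[
\bar d_r(X|_n,X[\sigma_n])\le O(1/n)+O(1/n)\sum_{i\le n:\ \sigma_ni\ne i}D_{r,3n}(i,\sigma_ni).
\]
The claim follows from Lemma~\ref{lem:noisy}(i) and bounded convergence.
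\end{proof}

Let $K(\bi,\bj):=d(X[\bi],X[\bj])$ for $\bi,\bj\in[N]^{(r)}$, and put $K(\bi,\bj):=0$ if one of the tuples has a repeated entry. For a law $\lambda$ on $[N]^2$ we view $\lambda^{\otimes r}$ as a law on pairs $(\bi,\bj)$ of $r$-tuples.

\begin{lemma}\label{lem:asym}
For every $\delta>0$ there are $r$ and $C$ such that $\limsup_N\bE\,\eps_N\le\delta$, where
\[
\eps_N:=\sup_\lambda\Big[\lambda\{(i,j):i\in R,\ i\ne j\}-C\int K\,d\lambda^{\otimes r}\Big]
\]
and the supremum is over all couplings $\lambda$ of $u_{[N]}$ with itself.
\end{lemma}

\begin{proof}
Fix $r$ for the moment and let $\bar K=\bE(K\mid\xi)$. For $\sigma_1,\dots,\sigma_r\in\bS_N$ consider
\[
N^{-r}\sum_{\bi\in[N]^r}(K-\bar K)\big(\bi,(\sigma_1i_1,\dots,\sigma_ri_r)\big).
\]
Given $\xi$, this is a centred function of the $\zeta_J$ with $2\le|J|\le r$. Changing $\zeta_J$ changes it by $O(N^{-|J|})$, and the squares of these bounds sum to $O(N^{-2})$. So it exceeds $t$ in absolute value with probability at most $2\exp(-c_rt^2N^2)$. There are only $(N!)^r$ choices of permutations, and by Birkhoff's theorem every $\lambda$ is a mixture of uniform laws on graphs of permutations. Therefore
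\begin{equation}\label{eq:unif}
\sup_\lambda\Big|\int(K-\bar K)\,d\lambda^{\otimes r}\Big|\longrightarrow0\quad\text{in }L^1 .
\end{equation}

Given $\bi$, let $X^*$ be obtained from $X$ by resampling all $\zeta_J$ with $i_1\in J$ and $|J|\ge2$. Write $b(\xi_{i_1},\dots,\xi_{i_r})=\bE(d(X[\bi],X^*[\bi])\mid\xi)$. If $\bi,\bj$ have no repeated entries and $i_1$ does not occur in $\bj$, then $X^*[\bj]=X[\bj]$. The triangle inequality then gives $b(\xi_{i_1},\dots,\xi_{i_r})\le2\bar K(\bi,\bj)$.

Under $\lambda^{\otimes r}$ the nodes $i_2,\dots,i_r$ are iid uniform and independent of $(i_1,j_1)$. The probability of a repeated entry, or of $i_1\in\{j_2,\dots,j_r\}$, is $O(1/N)$. Hence
\[
\int1(i\ne j)\,b_N(i)\,d\lambda(i,j)\le2\int\bar K\,d\lambda^{\otimes r}+O(1/N),
\]
where $b_N(i)$ is the average of $b(\xi_i,\xi_{i_2},\dots,\xi_{i_r})$ over $i_2,\dots,i_r\in[N]$. By the law of large numbers, $\frac1N\sum_{i\le N}|b_N(i)-\Delta_r(\xi_i,\xi_i)|\to0$ in $L^1$. Together with \eqref{eq:unif} this gives
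\[
\int1(i\ne j)\,\Delta_r(\xi_i,\xi_i)\,d\lambda(i,j)\le2\int K\,d\lambda^{\otimes r}+o(1),
\]
with an error that does not depend on $\lambda$ and tends to zero in $L^1$.

Since $\Delta_r(s,s)$ is nondecreasing in $r$, we can choose $r$ and $C$ such that the event $\{1\in R,\ \Delta_r(\xi_1,\xi_1)<2/C\}$ has probability at most $\delta$. Outside the corresponding event for node $i$ we have $1(i\in R)\le\frac C2\Delta_r(\xi_i,\xi_i)$. The first marginal of $\lambda$ is uniform, so the exceptional nodes contribute at most $\delta$ in expectation.
\end{proof}

\section{Proof of Theorem 3 via Coupling Methods}

We first show that an automorphism of the filtration that is close to the identity hardly moves the noisy nodes. We then apply this to one process, using automorphisms built from the other.

\subsection{Lifting Couplings}
A coupling between random halves of two sets can be imitated by a coupling between the whole sets. The error is summable over dyadic scales.

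\begin{lemma}\label{lem:lift}
Let $V,\tilde V$ be sets with $2n$ elements. Let $(B,\tilde B,\lambda)$ be a random triple with finitely many values. Suppose that $B$ is a uniform $n$-subset of $V$, that $\tilde B$ is a uniform $n$-subset of $\tilde V$, and that $\lambda$ is a coupling of $u_B$ and $u_{\tilde B}$. Then for every $r$ there is a random coupling $\lambda'$ of $u_V$ and $u_{\tilde V}$, with finitely many values, such that
\[
\|\bE\lambda^{\otimes r}-\bE\lambda'^{\otimes r}\|\le4r\,n^{-1/4}\sqrt{\log 2n}.
\]
\end{lemma}

No assumption is made on the joint law of $B$ and $\tilde B$.

\begin{proof}
Let $Y_1,Y_2,\dots$ be conditionally iid with law $\lambda$. The entropies $h_t=H(Y_{t+1}\mid Y_1,\dots,Y_t)$ are nonincreasing and lie in $[0,2\log2n]$. With $m=\lceil\sqrt n\,\rceil$ we have $\sum_{t<m}(h_t-h_{t+r})\le rh_0$. So there is $t<m$ with $h_t-h_{t+r}\le2r\log(2n)/m$.

Let $\nu=\bE(\lambda\mid Y_1,\dots,Y_t)$. The conditional law of $(Y_{t+1},\dots,Y_{t+r})$ given $Y_1,\dots,Y_t$ has expected relative entropy $\sum_{a=0}^{r-1}(h_t-h_{t+a})\le2r^2\log(2n)/m$ with respect to $\nu^{\otimes r}$. By Pinsker's inequality,
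\[
\|\bE\lambda^{\otimes r}-\bE\nu^{\otimes r}\|\le r\sqrt{\log(2n)/m}.
\]

The first marginal of $\nu$ is $\nu_1=\bE(u_B\mid Y_1,\dots,Y_t)$. We have $\|\nu_1-u_V\|=\nu_1(T)-u_V(T)$ for a set $T$ that is a function of $Y_1,\dots,Y_t$. This set ranges over a fixed family $\mathcal T$ with at most $(2n)^{2m}$ members. For a fixed set $T$, Hoeffding's inequality for sampling without replacement \cite{hoeffding} gives $\bE\exp(\theta(u_B(T)-u_V(T)))\le\exp(\theta^2/8n)$. The usual maximal inequality now yields
\[
\bE\|\nu_1-u_V\|\le\bE\max_{T\in\mathcal T}\big(u_B(T)-u_V(T)\big)\le\sqrt{\frac{\log|\mathcal T|}{2n}}\le\sqrt{\frac{m\log2n}{n}} .
\]
The same bound holds for the second marginal $\nu_2$.

Correct both coordinates of a sample from $\nu$ by maximal couplings. This gives a coupling $\lambda'$ of $u_V$ and $u_{\tilde V}$ with $\|\lambda'-\nu\|\le\|\nu_1-u_V\|+\|\nu_2-u_{\tilde V}\|$. The total error is at most $r\sqrt{\log2n}\,(m^{-1/2}+2\sqrt{m/n})$, and $\sqrt n\le m\le2\sqrt n$.
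\end{proof}

\subsection{Automorphisms Close to the Identity}
Let $\Aut_N$ be the set of measurable bijections $\Theta$ of $\Omega$ that map every $\bS_N$-orbit onto itself and, for each $n\le N$, map $\bS_n$-orbits onto $\bS_n$-orbits. Such maps preserve $\bP$. These sets increase with $N$, and we put $\Aut=\bigcup_N\Aut_N$. For $\Theta\in\Aut$ define $g_\Theta$ by $\Theta\omega=g_\Theta(\omega)\omega$, and write $f^\Theta=f\circ\Theta$.

We say that $\Theta_l\to\id$ if $\bP(B\triangle\Theta_l^{-1}B)\to0$ for all events $B$. Continuous functions of finitely many entries are dense in $L^1$, so this is equivalent to $X_\bi^{\Theta_l}\to X_\bi$ in probability for all $\bi$. Both $\Aut$ and this convergence depend only on the filtration.

We will obtain elements of $\Aut_N$ from random permutations $\sigma\in\bS_N$ with
\begin{equation}\label{eq:equi}
\sigma(g\omega)=g\,\sigma(\omega)\,g^{-1}\quad\text{for all }g\in\bS_N .
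\end{equation}
The map $\omega\mapsto\sigma(\omega)\omega$ then commutes with $\bS_N$, and hence belongs to $\Aut_N$.

\begin{proposition}\label{prop:stable}
If $\Theta_l\in\Aut$ and $\Theta_l\to\id$, then $\bP(i\in R,\ g_{\Theta_l}(i)\ne i)\to0$ for every $i$.
\end{proposition}

\begin{proof}
Fix $\delta>0$ and take $r,C$ from Lemma~\ref{lem:asym}. Let $\Theta\in\Aut$, let $k\ge\max(i,r)$ be a power of two, and let $N>k$ be a power of two with $\Theta\in\Aut_N$.

We name the nodes of $[N]$ by their ranks. Put $v=S_N^{-1}$ and $\tilde v=v^\Theta=v\,g_\Theta^{-1}$. The array $G_N=X[S_N]$ is constant on $\bS_N$-orbits, so
\[
X[\bi]=G_N[v\bi],\qquad X^\Theta[\bi]=G_N[\tilde v\bi],\qquad g_\Theta(i)=i\iff\tilde v(i)=v(i).
\]
The sets $V_n=v([n])$ and $\tilde V_n=\tilde v([n])$ are $\cF_n$-measurable. For $2n\le N$ and given $\cF_{2n}$, the set $V_n$ is a uniform $n$-subset of $V_{2n}$. Since $\Theta$ maps $\bS_{2n}$-orbits bijectively onto $\bS_{2n}$-orbits, $\tilde V_n$ is likewise a uniform $n$-subset of $\tilde V_{2n}$.

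Let $\tau:V_k\to\tilde V_k$ be the increasing bijection and let $\lambda_k$ be the uniform law on its graph. Both are $\cF_k$-measurable. Let $\mathcal M_n$ be the convex hull of the laws $\lambda^{\otimes r}$, where $\lambda$ is a coupling of $u_{V_n}$ and $u_{\tilde V_n}$. We argue on a single $\bS_N$-orbit, which is a finite probability space. If $\mu\in\mathcal M_n$ is $\cF_n$-measurable, then Lemma~\ref{lem:lift}, applied conditionally on $\cF_{2n}$, shows that $\bE(\mu\mid\cF_{2n})$ is within $4rn^{-1/4}\sqrt{\log2n}$ of $\mathcal M_{2n}$. Apply this for $n=k,2k,\dots,N/2$. We find that
\begin{equation}\label{eq:lifted}
\bE(\lambda_k^{\otimes r}\mid\cF_N)\text{ is within }r\gamma_k\text{ of }\mathcal M_N,\qquad\text{where }\gamma_k:=\sum_{n=k,2k,4k,\dots}4n^{-1/4}\sqrt{\log2n}.
\end{equation}

Consider the $\cF_N$-measurable function
\[
\phi(\ba,\bb):=1\big(S_N(a_1)\in R,\ a_1\ne b_1\big)-C\,K(S_N\ba,S_N\bb),
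\]
which takes values in $[-C,1]$. Its integral with respect to any law in $\mathcal M_N$ is at most $\eps_N$. So \eqref{eq:lifted} gives
\[
\bE\int\phi\,d\lambda_k^{\otimes r}\le\bE\,\eps_N+(C+1)r\gamma_k .
\]

Given $\cF_k$, the rank $v(i)$ is uniform on $V_k$. Hence the first term of $\phi$ contributes $\bP(i\in R,\ \tau v(i)\ne v(i))$ to the left side. On the event $\{S_k^\Theta=S_k\}$ we have $\tau v=\tilde v$ on $[k]$. On this event, therefore, $K(S_N\ba,S_N\tau\ba)\le d(X|_k,X^\Theta|_k)$ for all $\ba\in V_k^r$. Letting $N\to\infty$ we obtain
\[
\bP(i\in R,\ g_\Theta(i)\ne i)\le\delta+(C+1)\big(r\gamma_k+\bP(S_k^\Theta\ne S_k)\big)+C\,\bE\,d(X|_k,X^\Theta|_k).
\]
Take $\Theta=\Theta_l$. Let $l\to\infty$, then $k\to\infty$, and finally $\delta\to0$.
\end{proof}

\subsection{Matching the Nodes}
We now work in the setting of Section~\ref{sec:rig}. For $\Theta\in\Aut$ we have $g'_\Theta(\omega)=c(g_\Theta(\omega),\omega)$. By a \emph{matching} we mean an invariant relation that is almost surely the graph of a bijection between two subsets of $\bN$. Row $i$ of a relation $M$ is the set $\{j:(i,j)\in M\}$, and columns are defined in the same way.

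\begin{lemma}\label{lem:match}
An invariant relation $M$ whose rows have size bounded by a constant is a matching. Moreover, $\frac1N\sum_{n\le N}\bP((n,n)\in M)\to\bP(\text{row $1$ is nonempty})$.
\end{lemma}

\begin{proof}
Let $e_n=\bE|M\cap[n]^2|$. By invariance under the first action of $\bS_n$, every row of $M\cap[n]^2$ has expected size $e_n/n$. By invariance under the second action, so has every column. Hence $e_n/n$ increases to a finite limit $a$, which is the expected size of row $1$ and also of column $1$ of $M$. Counting the pairs in the last row and the last column gives
\[
e_n-e_{n-1}=2e_n/n-\bP((n,n)\in M).
\]
Averaging over $n\le N$ shows that $\frac1N\sum_{n\le N}\bP((n,n)\in M)\to a$. But $\bP((n,n)\in M)$ is at most the probability that row $n$ is nonempty, which does not depend on $n$. So the expected size of a row is at most the probability that it is nonempty. Hence rows have at most one element. The same argument applies to columns.
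\end{proof}

In particular, finite unions of matchings are matchings, and hence so are countable unions.

Let $\kappa_{N,\eps}$ be the law of the following element of $\bS_N$: select each point of $[N]$ independently with probability $\eps$, and permute the selected points uniformly. Given a unitary representation of $\bS_\infty$, let $P_B$ be the orthogonal projection onto the vectors fixed by $\bS(B)$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:tame}
Let $e$ be a vector in a unitary representation of $\bS_\infty$ on a separable Hilbert space. If $\lim_{\eps\to0}\sup_N\int\|ge-e\|^2\kappa_{N,\eps}(dg)=0$, then $P_{\bN\setminus[m]}e\to e$ as $m\to\infty$.
\end{lemma}

\begin{lemma}\label{lem:cover}
There is a matching whose range contains $R'$ almost surely.
\end{lemma}

\begin{proof}
\emph{Step 1: a small random relabelling of $X$ rarely moves a noisy node of $X'$.} For $h\in\bS_N$, the permutation $S_NhS_N^{-1}$ satisfies \eqref{eq:equi} and so defines some $\Theta_h\in\Aut_N$. The law $\kappa_{N,\eps}$ is invariant under conjugation. So if $h$ has this law and is independent of $\omega$, then the same is true of $g_{\Theta_h}(\omega)$.

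Choose a sequence of events $B_l\in\sigma(X|_l)$ that is dense in the measure algebra, and put $|\Theta|=\sum_l2^{-l}\bP(B_l\triangle\Theta^{-1}B_l)$. Then $|\Theta_l|\to0$ is equivalent to $\Theta_l\to\id$. The random permutation moves a point of $[l]$ with probability at most $l\eps$, so $\int|\Theta_h|\,\kappa_{N,\eps}(dh)\le2\eps$. Markov's inequality and Proposition~\ref{prop:stable}, applied to the \emph{second} process, give
\begin{equation}\label{eq:noise}
\lim_{\eps\to0}\sup_N\int\bP\big(1\in R',\ c(g,\cdot)(1)\ne1\big)\,\kappa_{N,\eps}(dg)=0 .
\end{equation}

\emph{Step 2: a noisy node of $X'$ is determined by finitely many nodes of $X$.} Let $\bS_\infty$ act on $\Omega\times\bN$ by $g(\omega,j)=(g\omega,c(g,\omega)(j))$. This action preserves the product of $\bP$ and counting measure. Let $e\in L^2(\Omega\times\bN)$ be the indicator of $\{(\omega,1):1\in R'(\omega)\}$. Then $\|ge-e\|^2$ is twice the probability in \eqref{eq:noise}. By Lemma~\ref{lem:tame}, $e_m:=P_{\bN\setminus[m]}e$ converges to $e$.

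The function $e_m$ is a limit of convex combinations of translates of $e$. Hence $e_m\ge0$ and $\sum_je_m(\omega,j)\le1$. So $\{e_m>1/2\}$ is the graph of a partially defined function $s^m:\Omega\to\bN$, and this graph is $\bS(\bN\setminus[m])$-invariant. The probability that $1\in R'$ but not $s^m=1$ is at most $4\|e-e_m\|^2$. Therefore
\begin{equation}\label{eq:hit}
\text{almost surely on $\{1\in R'\}$ there is an $m\ge2$ with $s^m=1$.}
\end{equation}
Fix $m\ge2$ and put $\bu=(1,\dots,m)$. Translating the graph of $s^m$ gives partially defined functions $s_\bw$, $\bw\in\bN^{(m)}$, with $s_\bu=s^m$ and
\[
s_{g\bw}(g\omega)=c(g,\omega)\big(s_\bw(\omega)\big).
\]

\emph{Step 3: one node of $X$ suffices.} Call a tuple $\bw$ \emph{lonely} if $s_\bw$ is defined and every tuple with the same value shares at least two nodes with $\bw$. At most $m^4n^{m-2}$ lonely tuples in $[n]^{(m)}$ can have the same value. So at most $m^4n^{m-1}$ of them have a value in $[n]$. By invariance under $\bS_n$, the expected number of such tuples is $|[n]^{(m)}|\cdot\bP(\bu\text{ is lonely},\ s_\bu\le n)$. Letting $n\to\infty$ shows that $\bu$ is almost surely not lonely.

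For $a\in[m]$ define
\[
\dens_a(i,j):=\liminf_{n\to\infty}n^{-(m-1)}\#\{\bw\in[n]^{(m)}:w_a=i,\ s_\bw=j\}.
\]
By Fatou's lemma, $\sum_j\dens_a(i,j)\le1$. For each $q\in\bN$ the relation $\{\dens_a>1/q\}$ is thus invariant and has rows of size at most $q$. By Lemma~\ref{lem:match} it is a matching. Let $M$ be the union of these matchings over all $m$, $a$ and $q$.

Suppose that $s_\bu$ is defined. Since $\bu$ is not lonely, there are $\bw$ and $a$ such that $w_b\notin[m]$ for all $b\ne a$ and the event $B=\{s_\bw=s_\bu\}$ occurs. Fix such a pair $(\bw,a)$, of which there are countably many, and let $I=[m]\cup\{w_a\}$. For $g\in\bS(\bN\setminus I)$ we have $gB=\{s_{g\bw}=s_\bu\}$. The averages of $1_{gB}$ over $g\in\bS([n]\setminus I)$ converge almost surely to $\bP(B\mid\cX_I)$, which is almost surely positive on $B$. Hence $\dens_a(w_a,s_\bu)>0$ on $B$.

So $s^m$ lies in the range of $M$ whenever it is defined. By \eqref{eq:hit}, the range contains $1$ almost surely on $\{1\in R'\}$. By invariance under the second action, it contains $R'$.
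\end{proof}

\begin{lemma}\label{lem:quiet}
Almost surely, a matching contains no pair $(i,j)$ with $i\notin R$ and $j\in R'$.
\end{lemma}

\begin{proof}
Let $\sigma_N\in\bS_N$ minimize
\[
\frac1N\sum_{i\le N}\big[D(i,\sigma i)+1(i\notin R,\ \sigma i=i)\big].
\]
Among the minimizers, take the one for which $S_N^{-1}\sigma S_N$ is lexicographically first. Then $\sigma_N$ satisfies \eqref{eq:equi}.

The minimum tends to zero almost surely. To see this, take the cells of Lemma~\ref{lem:noisy}(ii), fix the noisy nodes, and permute the quiet nodes cyclically within each cell. Only $o(N)$ nodes are alone in their cell, so the value is at most $\eps+o(1)$.

Let $\Theta_N\omega=\sigma_N(\omega)^{-1}\omega$, so that $X^{\Theta_N}=X[\sigma_N]$. By \eqref{eq:equi} and Lemma~\ref{lem:move},
\[
\bE\,d(X|_r,X^{\Theta_N}|_r)=\bE\,\bar d_r(X|_N,X[\sigma_N]|_N)\longrightarrow0 .
\]
Hence $\Theta_N\to\id$. Again by \eqref{eq:equi}, $\bP(i\notin R,\ g_{\Theta_N}(i)=i)\to0$ for each $i$.

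Let $M$ be a matching and $B=\{(i,j)\in M,\ i\notin R,\ j\in R'\}$. Suppose that $\omega$ and $\Theta_N\omega$ both lie in $B$, and that $g'_{\Theta_N}(j)=j$ at $\omega$. Then $M(\Theta_N\omega)$ contains both $(i,j)$ and $(g_{\Theta_N}(i),j)$, so $g_{\Theta_N}(i)=i$. Therefore
\[
\bP(B)\le\bP(B\setminus\Theta_N^{-1}B)+\bP(j\in R',\ g'_{\Theta_N}(j)\ne j)+\bP(i\notin R,\ g_{\Theta_N}(i)=i).
\]
All three terms tend to zero, the second by Proposition~\ref{prop:stable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Lemmas~\ref{lem:cover} and~\ref{lem:quiet} also hold with the two processes interchanged. The union of the two matchings from Lemma~\ref{lem:cover} is a matching whose domain contains $R$ and whose range contains $R'$. By Lemma~\ref{lem:quiet} it restricts to a bijection $\pi:R\to R'$. The union of two such bijections is again a matching, which proves uniqueness. The limit relation is the second assertion of Lemma~\ref{lem:match}.
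\end{proof}

\section{Proof of Theorems 1 and 2}

We encode the core as an array. For each $r$ choose an $\cX_{[r]}$-measurable variable $z_r$ that vanishes off $\{[r]\subseteq R\}$, takes values in $(0,1]$ on this event, and generates the trace of $\cX_{[r]}$ there. Put $Z_{g(1,\dots,r)}(g\omega)=z_r(\omega)$. We call $Z$ a \emph{core array}. It is exchangeable and generates $\cC$, and $Z_\bi\ne0$ if and only if all nodes of $\bi$ are noisy.

An isomorphism of cores preserves the traces of $\cX_I$ on $\{I\subseteq R\}$, so it carries core arrays to core arrays. Thus two cores are isomorphic if and only if they have core arrays with the same law.

\subsection{From Filtrations to Cores}
Suppose that $\bbF=\bbF'$. Take $\pi$ from Theorem~\ref{thm:3} and a core array $Z'$ of the second process. Define $Z_\bi:=Z'_{\pi\bi}$ if $\bi\subseteq R$, and $Z_\bi:=0$ otherwise. The invariance of $\pi$ gives $Z_{g\bi}(g\omega)=Z_\bi(\omega)$. In particular, $Z_{(1,\dots,r)}$ is $\cX_{[r]}$-measurable.

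Let $f$ be any $\cX_{[r]}$-measurable variable, with translates $f_\bi$. The variables $f_{\pi^{-1}\bj}1(\bj\subseteq R')$ are the translates, under the second action, of an $\cX'_{[r]}$-measurable variable. So they equal $\phi(Z'_\bj)$ for a single Borel function $\phi$. Taking $\bj=\pi(1,\dots,r)$ shows that $f=\phi(Z_{(1,\dots,r)})$ on $\{[r]\subseteq R\}$. Hence $Z$ is a core array of the first process.

It remains to compare the laws. For bounded measurable $\phi$ we have
\[
\sum_{\bi\in[n]^{(r)}}\phi(Z[\bi])\,1(\bi\subseteq R,\ \pi\bi\subseteq[n])=\sum_{\bj\in[n]^{(r)}}\phi(Z'[\bj])\,1(\bj\subseteq R',\ \pi^{-1}\bj\subseteq[n]).
\]
By invariance under the first action of $\bS_n$, all terms on the left have the same expectation. By invariance under the second, the same is true on the right. Letting $n\to\infty$ gives
\[
\bE\big[\phi(Z|_r)1([r]\subseteq R)\big]=\bE\big[\phi(Z'|_r)1([r]\subseteq R')\big].
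\]
By exchangeability this holds with any finite set in place of $[r]$. Now use
\[
1(R\cap[m]=I)=\sum_{I\subseteq J\subseteq[m]}(-1)^{|J\setminus I|}1(J\subseteq R)
\]
and the fact that, on the event $\{R\cap[m]=I\}$, the array $Z|_m$ is determined by its restriction to $I$. It follows that $Z|_m$ and $Z'|_m$ have the same law for all $m$. So the cores are isomorphic.

\subsection{From Cores to Filtrations}\label{sec:suff}
Let $Z$ be a core array, and let $\prec$ be a linear order on $R$ such that $1(i\prec j)$ is a fixed function of $Z_{(i,j)}$. The restriction of $L$ to $R$ is one such order.

A \emph{listing at level $n$} is a random permutation $\ell_n=h_nS_n^{-1}$, with $h_n\in\bS_n$ being $\cF_n$-measurable, that sends the noisy nodes of $[n]$ to the first positions in $\prec$-increasing order. The condition on the form of $\ell_n$ is equivalent to $\ell_n(g\omega)=\ell_n(\omega)g^{-1}$ for $g\in\bS_n$.

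Given listings at all levels, put $\theta_n:=\ell_n(n)=h_n(\eta_n)$. As in \cite[Section 5.1]{ger}, $\theta_n$ is uniform on $[n]$ and independent of $\cF_n$, and $\cF_{n-1}=\cF_n\vee\sigma(\theta_n)$. Our aim is to choose the listings so that $Z$ and the $\theta_n$ generate everything. The first step is to show that, in a suitable listing, $X|_n$ is almost determined by the core.

\begin{lemma}\label{lem:template}
For every $r$ there are listings $t_n$ at level $n$ and $\cC\cap\cF_n$-measurable arrays $T_n$ on $[n]$ such that $\bE\,\bar d_r(X|_n[t_n^{-1}],T_n)\to0$.
\end{lemma}

\begin{proof}
Let $p=\bP(1\notin R)$. If $p=0$, then $\cC=\cF_1$ and we take $T_n=X|_n[t_n^{-1}]$ for the only listing $t_n$. So let $p>0$.

For fixed disjoint tuples $\ba,\bb$, with $\bb$ of length $q$, let $\nu_{\ba,q}$ be the conditional law of $X[\ba,\bb]$ given $(\zeta_J)_{J\subseteq\ba}$ and given that all nodes of $\bb$ are quiet. By \eqref{eq:XI},
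\[
\int\phi\,d\nu_{\ba,q}=p^{-q}\,\bE\big(\phi(X[\ba,\bb])\,1(\bb\cap R=\emptyset)\mid\cX_\ba\big).
\]
So $\nu_{\ba,q}$ is $\cX_\ba$-measurable and does not depend on $\bb$, and $\nu_{g\ba,q}(g\omega)=\nu_{\ba,q}(\omega)$.

Now let $\ba$ be the random tuple of noisy nodes in $[n]$, in $\prec$-increasing order. Let $\bb$ be the tuple of the $q$ quiet nodes in $[n]$, and let $\bb'$ consist of the next $q$ quiet nodes, both in their natural order. The random measure $\nu=\nu_{\ba,q}$ is $\cC$-measurable and $\bS_n$-invariant. Condition on $R$ and $(\zeta_J)_{J\subseteq R}$, which by \eqref{eq:XI} determine the core. The remaining variables are then independent, with $\xi_i$ uniform on $Q$ for $i\notin R$. Hence $Y=X[\ba,\bb]$ and $Y'=X[\ba,\bb']$ are conditionally independent with law $\nu$.

Let $\hat d(y,y')$ be the minimum of $\bar d_r(y[h],y')$ over all permutations $h$ of the last $q$ positions. By the law of large numbers, $\bb'\subseteq[3n]$ for all large $n$. Also, each cell of Lemma~\ref{lem:noisy}(ii) receives asymptotically the same proportion of labels from $\bb$ as from $\bb'$, and $\eps$ in that lemma is arbitrary. So there are injections $\sigma_n$ that fix $\ba$, map $\bb$ onto $\bb'$, and satisfy $\frac1n\sum_{i\le n}D(i,\sigma_ni)\to0$. By Lemma~\ref{lem:move},
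\[
\bE\iint\hat d\,d\nu\,d\nu=\bE\,\hat d(Y,Y')\longrightarrow0 .
\]

Fix a dense sequence of $[0,1]$-valued arrays on $[n]$. Let $T_n$ be its first member $T$ with $\int\hat d(y,T)\,d\nu(y)\le\iint\hat d\,d\nu\,d\nu+1/n$. Then $T_n$ is $\cC\cap\cF_n$-measurable and $\bE\,\hat d(Y,T_n)\to0$. Finally, among the permutations $h$ for which $hS_n^{-1}$ puts the noisy nodes in the required positions, let $h_n$ be the lexicographically first that minimizes $\bar d_r(G_n[h^{-1}],T_n)$. The minimum equals $\hat d(Y,T_n)$, so $t_n=h_nS_n^{-1}$ is as claimed.
\end{proof}

\begin{proposition}\label{prop:gen}
There are listings $(\ell_n)_{n\ge1}$ such that $\cF_1=\sigma(Z,\theta_n:n\ge1)$.
\end{proposition}

\begin{proof}
Suppose that $\ell_1,\dots,\ell_k$ have been chosen. Let $f$ be a bounded random variable and $\eps>0$. We find $n>k$ and $\ell_{k+1},\dots,\ell_n$ such that $f$ is within $\eps$ in $L^1$ of a function of $Z,\theta_1,\dots,\theta_n$. The proposition follows by repeating this along a dense sequence of variables $f$, with $\eps\to0$.

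Write $f=\sum_a1((\theta_1,\dots,\theta_k)=a)f_a$, a finite sum with bounded $\cF_k$-measurable $f_a$. For some $r\ge k$, each $f_a$ can be approximated in $L^1$, as closely as we wish, by a Lipschitz function $\phi_a(X|_r)$. After averaging over $\bS_k$ we may assume that $\phi_a$ is invariant under relabelling the nodes $1,\dots,k$.

Take $t_n$ and $T_n$ from Lemma~\ref{lem:template}. For $k<m\le n$ let $\ell_m(i)$ be the rank of $t_n(i)$ in $t_n([m])$. This is a listing at level $m$. The variables $\theta_n,\dots,\theta_{k+1}$ determine successively $t_n(n),\dots,t_n(k+1)$, and thus also the set $t_n([k])$. By the invariance of $\phi_a$, the variable $\phi_a(T_n[t_n(1),\dots,t_n(r)])$ is a function of $Z,\theta_{k+1},\dots,\theta_n$.

The permutation $t_n$ is uniform and independent of $\cF_n$, while $X|_n[t_n^{-1}]$ and $T_n$ are $\cF_n$-measurable. Hence
\[
\bE\,d\big(X|_r,\,T_n[t_n(1),\dots,t_n(r)]\big)=\bE\,\bar d_r(X|_n[t_n^{-1}],T_n)\longrightarrow0 .
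\]
So for large $n$ this variable is close to $\phi_a(X|_r)$ in $L^1$, for every $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Necessity was shown in Section~5.1. For sufficiency, take the listings of Proposition~\ref{prop:gen} and put $Z^n:=Z[\ell_n^{-1}]$, where $\ell_n$ fixes all nodes larger than $n$. This array is $\cF_n$-measurable. Permuting quiet nodes does not change $Z$, so $Z^n$ is a function of $Z$ that does not depend on the choice of listings. Moreover, $Z^1=Z$, and $Z^{n-1}$ is obtained from $Z^n$ by moving the node in position $\theta_n$ to position $n$ and shifting the positions $\theta_n+1,\dots,n$ down by one.

The vector $(\theta_1,\dots,\theta_n)$ is uniform on $[1]\times\dots\times[n]$ and independent of $Z^n$. It follows that the law of the process $(Z^n,\theta_n)_{n\ge1}$ depends only on the law of $Z$ and on the function that defines $\prec$.

Let $\mathcal H_n=\sigma(Z^m,\theta_{m+1}:m\ge n)\subseteq\cF_n$. By Proposition~\ref{prop:gen}, $\mathcal H_n\vee\sigma(\theta_1,\dots,\theta_n)=\cF_1$. Since $(\theta_1,\dots,\theta_n)$ is independent of $\cF_n$, this forces $\mathcal H_n=\cF_n$.

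Now let two processes have core arrays $Z,Z'$ with the same law. Choose $\prec$ for the first process. The same function of $Z'$ almost surely defines a linear order on $R'$, and we use it for the second process. The two filtrations are then generated in the same way by processes with the same law, so they are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $\bbF^0$ be the filtration of the EAP over a one-letter alphabet. It is generated by the independent variables $\eta_n$, and its array has no noisy nodes.

Suppose that $\bbF$ is generated by independent variables $\vartheta_n$. Given $\cF_n$, the $\sigma$-field $\cF_{n-1}$ has $n$ equally likely atoms, so $\sigma(\vartheta_n)$ has $n$ equally likely atoms. Hence $\bbF$ is of product-type if and only if it is isomorphic to $\bbF^0$. By Theorem~\ref{thm:2} this holds if and only if $R=\emptyset$ almost surely. By Lemma~\ref{lem:noisy}(iv), that is the case if and only if $X$ is random-free.
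\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:tame}}
The conclusion of the lemma says that $e$ belongs to the tame part of the representation in the sense of Olshanski \cite{olshanski}. We give a direct argument.

\begin{proof}
Let $\delta(\eps)$ be the supremum in the hypothesis. Fix $q\ge3$ and colour the integers independently and uniformly with $q$ colours. For colours $a<b$ let $B_{ab}$ be the set of integers of colour $a$ or $b$. Each of these sets has the law of a set $B$ that contains every integer independently with probability $\eps=2/q$.

The projection $P_{B\cap[N]}$ is the average over $\bS(B\cap[N])$, and it converges strongly to $P_B$. By convexity, $\bE\|e-P_Be\|^2\le\delta(\eps)$. The projections $P_{B\setminus[m]}$ increase with $m$, so $P_{B\setminus[m]}e$ converges to a vector $e'$ with $\|e-e'\|\le\|e-P_Be\|$. This vector is measurable with respect to the tail $\sigma$-field of the colouring. By Kolmogorov's zero-one law it is almost surely constant. It therefore depends only on the law of $B$, and $\|e-e'\|^2\le\delta(\eps)$.

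Fix a colouring for which $P_{B_{ab}\setminus[m]}e\to e'$ for all $a<b$. For $g\in\bS(B_{ab}\setminus[m])$ we have $\|ge'-e'\|\le2\|e'-P_{B_{ab}\setminus[m]}e\|$, which tends to zero as $m\to\infty$. Every element of $\bS(\bN\setminus[m])$ is a product of two involutions in this group. Sorting the disjoint transpositions of an involution by their colours, we can write it as a product of at most $\binom q2$ elements of the groups $\bS(B_{ab}\setminus[m])$. Hence
\[
\sup_{g\in\bS(\bN\setminus[m])}\|ge'-e'\|\longrightarrow0 ,
\]
and so $P_{\bN\setminus[m]}e'\to e'$. It follows that
\[
\limsup_{m\to\infty}\|e-P_{\bN\setminus[m]}e\|\le\|e-e'\|\le\sqrt{\delta(2/q)}.
\]
Now let $q\to\infty$.
\end{proof}

\end{document}
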